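\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\LL}{\mathbb L}
\newcommand{\Mot}{\mathsf M}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\KS}[1]{K_0(\on{Stacks}_{#1})}
\newcommand{\tors}{\mathrm{tors}}

\title[Motivic classes of semi-direct products]{Motivic classes of classifying stacks of semi-direct products and flasque resolutions}
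\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act multiplicatively on a split torus $T$ over a field $k$, and let $e$ be the period of the character lattice of $T$. We show that the class of $B(T[m]\rtimes G)$ in $\KS{k}$ depends only on $\gcd(m,e)$, and that this is optimal for every $e$. More generally, we attach to each finite $G$-module a virtual $G$-lattice which, in characteristic zero, is a complete invariant of the corresponding class over $BG$. When $G$ is a $p$-group or a Weyl group and $k$ has characteristic zero, we determine exactly when $\set{B(T[m]\rtimes H)}=\set{BH}$ for all finite groups $H$ acting on $T$ through $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $G$ be a finite group acting multiplicatively on a split $k$-torus $T$, with $m$-torsion subgroup $T[m]$. Martino and Scavia \cite{MS} found a congruence condition on $m$ under which $B(T[m]\rtimes G)$ and $BG$ have the same class in Ekedahl's Grothendieck ring of stacks $\KS{k}$. Our purpose is to replace it by the best possible numerical condition, and then by a condition that is also necessary. We first recall some background.

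\subsection*{Motivic classes and the Noether Problem}
Let $\Gamma$ be a finite group and $V$ a faithful complex representation of $\Gamma$. Two classical obstructions to the rationality of $\CC(V)^\Gamma$ can be read off from $\set{B\Gamma}\in\KS{\CC}$. The first is the unramified Brauer group, which by \cite{Bog} is the Bogomolov multiplier $B_0(\Gamma)$; see \cite[Theorem 5.1]{EkeA}. The second is the finite group
\[H^3_{\mathrm{nr}}(\Gamma):=H^3_{\mathrm{nr}}(\CC(V)^\Gamma/\CC,\Q/\Z(2));\]
this was deduced by Scavia \cite[\S4]{ScaC} from a theorem of Colliot-Th\'el\`ene and Voisin. In both cases $\set{B\Gamma}$ determines the group up to isomorphism.

Over non-closed fields, commutative group schemes already have interesting classes. Ekedahl \cite[Corollary 5.8]{EkeA} used toric compactifications to prove that $\set{B(\Z/47\Z)}\neq1$ over $\Q$. Scavia \cite{ScaB} found a non-split torus $S$ for which $B(S[2])$ is stably rational and has non-trivial class.

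\subsection*{Semi-direct products}
A $G$-lattice is \emph{permutation} if it has a $G$-stable basis, and \emph{invertible} if it is a summand of a permutation lattice. It is \emph{coflasque} if its first cohomology vanishes on all subgroups of $G$, and \emph{flasque} if its dual is coflasque. Every $G$-lattice $M$ has a resolution
\begin{equation}\label{coflasque}
0\to N\to P\to M\to0
\end{equation}
with $P$ permutation and $N$ coflasque. The order $e(M)$ of its class in $\on{Ext}^1_G(M,N)$ divides $|G|$ and is called the \emph{period} of $M$. By \cite[Theorem 3.1]{Mer}, it is the order of the generic torsor of any torus with character lattice $M$ that is split by a Galois field extension with group $G$.

Let $\hat T$ be the character lattice of $T$. The main theorem of \cite{MS} states that $\set{B(T[m]\rtimes G)}=\set{BG}$ if $m\equiv\pm1\pmod{e(\hat T)}$. The same congruence implies the stable rationality of the twisted forms of $BT[m]$, while coprimality of $m$ and $e(\hat T)$ was known to imply their retract rationality \cite[Theorem 1.1]{ScaA}. We prove the following.

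\begin{thm}\label{gcdthm}
Let $k$ be any field, let $G$ be a finite group acting multiplicatively on a split $k$-torus $T$, and set $e:=e(\hat T)$. If $m,n\geq1$ and $\gcd(m,e)=\gcd(n,e)$, then
\[\set{B(T[m]\rtimes G)}=\set{B(T[n]\rtimes G)}\quad\text{in }\KS{k}.\]
In particular, $\set{B(T[m]\rtimes G)}=\set{BG}$ whenever $m$ is prime to $e$.
\end{thm}

No weaker condition on the integers $m,n,e$ suffices, even over $\CC$.

\begin{thm}\label{sharp}
Let $k$ have characteristic zero, let $e\geq2$, and set $G:=(\Z/e\Z)^3$. There is a split $k$-torus $T$ with a multiplicative $G$-action such that $e(\hat T)=e$, and such that $\set{B(T[m]\rtimes G)}\neq\set{B(T[n]\rtimes G)}$ whenever $\gcd(m,e)\neq\gcd(n,e)$.
\end{thm}

\subsection*{Necessary and sufficient conditions}
For an individual torus one needs a finer invariant than the period. Let $R(G)$ be the Grothendieck group of $G$-lattices with respect to direct sums. Every finite $G$-module $A$ has a resolution
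\begin{equation}\label{flasque}
0\to Q\to F\to A\to0
\end{equation}
with $Q$ permutation and $F$ flasque, and
\[\kappa(A):=[F]-[Q]\in R(G)\]
depends only on $A$ (Lemma \ref{kappa}). For any finitely generated $G$-module $A$ we write $T_A:=\on{Spec}k[A]$, so that $T[m]=T_{\hat T/m\hat T}$.

\begin{thm}\label{complete}
Let $A$ and $A'$ be finite $G$-modules, and let $L/K$ be a Galois extension of fields of characteristic zero with group $G$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\kappa(A)=\kappa(A')$;
\item $\set{B(T_A\rtimes G)}=\set{B(T_{A'}\rtimes G)}$ in $\KS{BG}$, over every field $k$;
\item the $K$-groups of multiplicative type with character modules $A$ and $A'$ have classifying stacks of the same class in $\KS{K}$;
\item $\set{[X/(T_A\rtimes G)]}=\set{[X/(T_{A'}\rtimes G)]}$ in $\KS{\CC}$ for every complex $G$-variety $X$.
\end{enumerate}
For $A'=0$, they hold if and only if there is an exact sequence $0\to P\to P\to A\to0$ with $P$ a permutation $G$-lattice.
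\end{thm}

Condition (b), with $A'=0$, is what the proof in \cite{MS} establishes. It implies that $\set{B(T_A\rtimes H)}=\set{BH}$ for every homomorphism of finite groups $H\to G$. Our last theorem is a converse involving only classifying stacks of finite groups.

Call a prime $p$ \emph{principal for $G$} if, for every irreducible complex character $\chi$ of $G$, each prime ideal of $\Q(\chi)$ above $p$ has a totally positive generator. All primes are principal for a group with rational characters, such as a Weyl group. The prime $p$ is principal for every $p$-group: take the norm of $1-\zeta$, where $\zeta$ is a root of unity of large $p$-power order.

\begin{thm}\label{converse}
Let $k$ have characteristic zero, and let $G$, $T$, $m$ be as in Theorem \ref{gcdthm}. Assume that the primes dividing $\gcd(m,e(\hat T))$ are principal for $G$, as is always the case if $G$ is a $p$-group or a Weyl group. The following are equivalent:
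\begin{enumerate}[label=(\alph*)]
\item $\set{B(T[m]\rtimes H)}=\set{BH}$ in $\KS{k}$ for every homomorphism of finite groups $H\to G$;
\item there is an exact sequence $0\to P\to P\to\hat T/m\hat T\to0$ with $P$ a permutation $G$-lattice.
\end{enumerate}
Without the assumption on the primes, (b) still implies (a), and (a) implies that $\kappa(\hat T/m\hat T)$ has finite order.
\end{thm}

Note that (a) concerns all $H$ simultaneously; we do not characterize the equality for a single $H$.

The positive results rest on a cancellation theorem of Oliver \cite{Oli} and on Scavia's computation of an extension class \cite[Proposition 3.1]{ScaA}. The implication (c)$\Rightarrow$(a) of Theorem \ref{complete} develops the method of \cite{EkeA,ScaB}. For Theorem \ref{converse}, we use unramified cohomology of degrees two and three to show that the lattice $F$ of (\ref{flasque}) is invertible. We then recover its genus from torsion in cohomology of degree five.

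\subsection*{Finite reflection groups}
For $p\mid m$, let $G(m,p,n)\subseteq\mu_m^n\rtimes S_n$ be the subgroup scheme defined by $(\zeta_1\cdots\zeta_n)^{m/p}=1$. The cases $p=1$ and $p=m\equiv\pm1\pmod n$ of the next statement are \cite[Corollary 1.2]{MS}.

\begin{cor}\label{gmpn}
Over any field $k$, we have $\set{BG(m,p,n)}=1$ if $\gcd(p,n)=1$.
\end{cor}

\section{Lattices and groups of multiplicative type}

We use the following facts from \cite[\S1]{CTS}. If $F$ is flasque, $P$ is permutation and $N$ is coflasque, then $\on{Ext}^1_G(F,P)=\on{Ext}^1_G(P,N)=0$. A lattice is invertible if it is invertible over each Sylow subgroup. Every lattice $N$ has a flasque resolution
\begin{equation}\label{flres}
0\to N\to Q\to F_N\to0,
\end{equation}
with $Q$ permutation and $F_N$ flasque.

It follows from the first fact that $e(M)$ divides $n$ if and only if $n\cdot\on{id}_M$ factors through a permutation lattice. Thus $e(M)$ annihilates $H^1(G,M)$, and $e(M)=1$ exactly when $M$ is invertible.

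\begin{lem}\label{kappa}
The rule $\rho(N):=[Q]-[F_N]$ defines an endomorphism $\rho$ of $R(G)$. Every finite $G$-module $A$ has a resolution (\ref{flasque}), and $\kappa(A)$ does not depend on it. If $0\to N\to P\to A\to0$ is exact and $P$ is permutation, then
\begin{equation}\label{kapparho}
\kappa(A)=[P]-\rho(N).
\end{equation}
\end{lem}

\begin{proof}
Given two resolutions (\ref{flres}), the pushout of $Q$ and $Q'$ under $N$ is isomorphic to both $Q\oplus F_N'$ and $Q'\oplus F_N$. Hence $\rho(N)$ is well defined, and it is additive on direct sums. Likewise, given two resolutions (\ref{flasque}), the fiber product $F\times_AF'$ is isomorphic to both $F\oplus Q'$ and $F'\oplus Q$.

Finally, let $F$ be the pushout of $P$ and $Q$ under $N$. It is an extension of $F_N$ by $P$, so $F\cong F_N\oplus P$ is flasque. It is also an extension of $A$ by $Q$. This gives (\ref{flasque}) and (\ref{kapparho}).
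\end{proof}

Two lattices are in the same \emph{genus} if their $p$-adic completions are isomorphic for all $p$. Fix a maximal order $\mathfrak M\subseteq\Q G$ containing $\Z G$. Oliver's theorem \cite[Theorem 5]{Oli} (see also \cite[\S2]{EK}) says the following: if $\mathfrak a$ is a locally free left ideal of $\Z G$ and $\mathfrak{Ma}$ is stably free over $\mathfrak M$, then $\mathfrak a\oplus P\cong\Z G\oplus P$ for some permutation lattice $P$.

\begin{lem}\label{cancel}
Let $N$ and $N'$ be $G$-lattices.
\begin{enumerate}[label=(\alph*)]
\item If $[N]=[N']$ in $R(G)$, then $N\oplus P\cong N'\oplus P$ for some permutation lattice $P$.
\item If $N$ and $N'$ are in the same genus, then $[N]-[N']$ has finite order. It vanishes if, in addition, $N'\subseteq N$ and all primes dividing $[N:N']$ are principal for $G$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the lattices are in the same genus by the Krull--Schmidt theorem over $\Z_pG$. So in both cases \cite[Theorem 31.28]{CR} gives a locally free ideal $\mathfrak a$ with $N\oplus\Z G\cong N'\oplus\mathfrak a$. The locally free class group of $\Z G$ is finite, hence $[N]-[N']$ has finite order.

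Let $\mathfrak MN$ be the $\mathfrak M$-span of $N$ in $N\otimes\Q$. It is a projective $\mathfrak M$-module, and its formation commutes with direct sums. If
\begin{equation}\label{maxorder}
[\mathfrak MN]=[\mathfrak MN']\quad\text{in }K_0(\mathfrak M),
\end{equation}
then $\mathfrak{Ma}$ is stably free, and Oliver's theorem yields $N\oplus\Z G\oplus P\cong N'\oplus\Z G\oplus P$. This proves (a).

It remains to check (\ref{maxorder}) under the last hypothesis of (b). Write the composition factors of $\mathfrak MN/\mathfrak MN'$ as $\mathfrak M/\mathfrak m_i$, with $\mathfrak m_i$ a maximal left ideal. Then $[\mathfrak MN]-[\mathfrak MN']=\sum_i([\mathfrak M]-[\mathfrak m_i])$. The reduced norm of $\mathfrak m_i$ is a prime of some $\Q(\chi)$ dividing $[N:N']$, so it has a totally positive generator. An ideal of a maximal order whose reduced norm has such a generator is stably free \cite[Theorem 35.14]{Rei}.
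\end{proof}

As in \cite{MS}, we consider the stacks $\mc T_A:=[T_A/G]$ and $\mc B_A:=B(T_A\rtimes G)$ over $BG$. Both constructions take direct sums to fiber products over $BG$. Let $Q$ be an invertible lattice. By \cite[Lemmas 2.3, 2.4 and 3.1]{MS}, every $\mc T_Q$-torsor $\mc X\to\mc Y$ satisfies $\set{\mc X}=\set{\mc T_Q}\set{\mc Y}$ in $\KS{BG}$. In particular,
\begin{equation}\label{unit}
\set{\mc T_Q}\set{\mc B_Q}=1.
\end{equation}
With the notation of Lemma \ref{kappa}, we have
\[[T_N/(T_P\rtimes G)]\cong\mc B_A\cong[T_Q/(T_F\rtimes G)].\]
Thus $\mc T_N\to\mc B_A$ is a $\mc T_P$-torsor and $\mc B_A\to\mc B_F$ is a $\mc T_Q$-torsor, so that
\begin{equation}\label{formulas}
\set{\mc T_N}=\set{\mc T_P}\set{\mc B_A},\qquad\set{\mc B_A}=\set{\mc T_Q}\set{\mc B_F}.
\end{equation}

\begin{prop}\label{sufficient}
If $\kappa(A)=\kappa(A')$, then $\set{\mc B_A}=\set{\mc B_{A'}}$ in $\KS{BG}$, over any field $k$. Consequently $\set{B(T_A\rtimes H)}=\set{B(T_{A'}\rtimes H)}$ in $\KS{k}$ for every homomorphism of finite groups $H\to G$.
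\end{prop}

\begin{proof}
By Lemma \ref{cancel}(a), we have $F\oplus Q'\oplus P\cong F'\oplus Q\oplus P$ with $P$ permutation. The classes $\set{\mc B_P}$, $\set{\mc B_Q}$ and $\set{\mc B_{Q'}}$ are units by (\ref{unit}). Hence $\set{\mc T_Q}\set{\mc B_F}=\set{\mc T_{Q'}}\set{\mc B_{F'}}$, and (\ref{formulas}) applies. For the last claim, pull back to $BH$ and push forward to $\on{Spec}k$.
\end{proof}

\section{Bogomolov multipliers}

In this section $k=\CC$. For a finite module $A$, we identify $T_A$ with the finite group $\on{Hom}(A,\Q/\Z)$. A \emph{bicyclic} group is a finite quotient of $\Z^2$. Let $\Sha^i(G,-)\subseteq H^i(G,-)$ be the subgroup of classes that vanish on all bicyclic subgroups of $G$. By Mackey's formula, Shapiro's isomorphism respects these subgroups. For an invertible lattice $N$, set
\[B_0(G,N):=\Sha^2(G,N\otimes\Q/\Z)=\Sha^3(G,N).\]
Thus $B_0(G,\Z)=B_0(G)$. For $N=\Z$, the next lemma goes back to Saltman \cite{Sal} and Barge \cite{Bar}.

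\begin{lem}\label{bogomolov}
If $A$ is a finite $G$-module and $N$ is an invertible $G$-lattice, then
\[B_0(T_A\rtimes G,N)\cong B_0(G,N)\oplus\Sha^1(G,N\otimes A).\]
\end{lem}

\begin{proof}
Let $\Gamma:=T_A\rtimes G$, and let $\theta\in H^1(\Gamma,T_A)$ be the class of the cocycle $(t,g)\mapsto t$. We claim that $(x,\xi)\mapsto\inf(x)+\theta\cup\inf(\xi)$ is an isomorphism from the right side to the left side. This map is natural in $N$, so we may assume that $N=\Z[G/G_1]$. By Shapiro's lemma, we may then assume that $N=\Z$.

By the Hochschild--Serre spectral sequence of the split extension $\Gamma$, the same formula identifies $H^2(G,\Q/\Z)\oplus H^1(G,A)$ with the kernel of $H^2(\Gamma,\Q/\Z)\to H^2(T_A,\Q/\Z)$. This kernel contains $B_0(\Gamma)$, because $B_0$ vanishes for abelian groups. Suppose that $(x,\xi)$ maps into $B_0(\Gamma)$. Restricting to $G$ gives $x\in B_0(G)$, so $\theta\cup\inf(\xi)\in B_0(\Gamma)$.

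Let $f:\Z^2\to G$ be a homomorphism. Each $\eta\in H^1(\Z^2,T_A)$ is the pullback of $\theta$ along some lift $\Z^2\to\Gamma$ of $f$. The lift has bicyclic image, so $\eta\cup f^*\xi=0$. Poincar\'e duality for $\Z^2$ gives $f^*\xi=0$. Inflation is injective on $H^1$, hence $\xi$ vanishes on the image of $f$. Therefore $\xi\in\Sha^1(G,A)$.
\end{proof}

Let $n\geq2$ and $E:=(\Z/n\Z)^3$. Let $\Omega$ be the disjoint union of the $E$-sets $E/E'$, over all subgroups $E'$ with $E/E'\cong\Z/n\Z$. Let $I$ be the kernel of $\deg:\Z[\Omega]\to\Z$.

\begin{lem}\label{test}
We have $e(I)=n$. Moreover, let $W$ be a finite $G$-module.
\begin{enumerate}[label=(\alph*)]
\item If $G=1$, then $\Sha^1(E,W\otimes I)\cong W/nW$.
\item If $nW=0$, there is an exact sequence
\[0\to W^G\to\Sha^1(G\times E,W\otimes I)\to\Sha^1(G\times E,W[\Omega])\to0.\]
\end{enumerate}
\end{lem}

\begin{proof}
All orbits in $\Omega$ have $n$ elements, so $H^1(E,I)=\Z/n\Z$ and $n\mid e(I)$. If $\sigma$ is the sum of one orbit, then $x\mapsto nx-\deg(x)\sigma$ is an equivariant map $\Z[\Omega]\to I$ restricting to $n\cdot\on{id}_I$. Hence $e(I)=n$.

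The sequence $0\to W\otimes I\to W[\Omega]\to W\to0$ gives an exact sequence
\[0\to W^G/nW^G\to H^1(W\otimes I)\xrightarrow{u}H^1(W[\Omega])\xrightarrow{v}H^1(W)\]
in the cohomology of $G\times E$. Any two vectors of $\Z^3$ are killed by a primitive linear form, so every bicyclic subgroup of $G\times E$ fixes a point of $\Omega$. The sequence of modules splits over such a subgroup. It follows that $\Sha^1(W\otimes I)=u^{-1}\Sha^1(W[\Omega])$.

Now $\Sha^1(W[\Omega])=\bigoplus_{E'}\Sha^1(G\times E',W)$, and $v$ is the sum of the corestrictions. A class in $\Sha^1(G\times E',W)$ restricts to zero in $H^1(E',W)=\on{Hom}(E',W)$, so it is inflated from $G$. If $G=1$ it is zero, which proves (a). In general it is restricted from $G\times E$, so its corestriction is divisible by $n$. This proves (b).
\end{proof}

\section{Euler characteristics of families of tori}

In this section $k$ has characteristic zero. Motives are covariant and have integral coefficients. We use the following form of Ekedahl's construction of invariants of stacks \cite{EkeB}.

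Let $h$ be a function from isomorphism classes of Chow motives over $k$ to an abelian group $R$, additive on direct sums. For $X$ smooth and projective, put $h_i(X):=h(\Mot(X)(-i)[-2i])$, and assume that $h_i(X)=0$ unless $0\leq i\leq\dim X$. By Bittner's presentation \cite{Bit} and the blow-up and projective bundle formulas, $X\mapsto\sum_ih_i(X)t^i$ defines an additive map on $K_0(\on{Var}_k)$ under which the Lefschetz class $\LL$ acts as $t$. By \cite[Theorem 1.2]{EkeB}, $\KS{k}$ is obtained by inverting $\LL$ and all $\LL^j-1$. So this map extends to
\[\KS{k}\to R((t^{-1})),\qquad x\mapsto\sum_ih_i(x)t^i.\]
By resolution of singularities, a variety of dimension $\leq d$ has image of degree $\leq d$. The same holds for $[Y/H]$ if $H$ is finite and $Y$ is quasi-projective of dimension $\leq d$, because $\set{[Y/H]}=\set{Y\times^H\on{GL}_j}/\set{\on{GL}_j}$ for $H\subseteq\on{GL}_j$.

\begin{prop}\label{detect}
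There is a smooth projective complex curve $C$ with a free $G$-action which has the following property, with $k=\CC$: if $N$ and $N'$ are $G$-lattices of the same rank and
\[\set{(C\times T_N)/G}=\set{(C\times T_{N'})/G}\quad\text{in }\KS{k},\]
then $\rho(N)=\rho(N')$. The same property holds for $C=\on{Spec}L$, if $L/k$ is any Galois extension with group $G$ in characteristic zero.
\end{prop}

\begin{proof}
In both cases we construct a function $h$ with values in $R(G)$ such that
\begin{equation}\label{toric}
h_i((C\times Y)/G)=[\on{CH}_i(Y)]
\end{equation}
for every $G$-variety $Y$ which is a disjoint union of smooth projective split toric varieties of the same dimension.

If $C=\on{Spec}L$, consider the $i$-cycles on $X_{\bar k}$ modulo numerical equivalence, and let $h_i(X)$ be the class of the $G$-lattice of $\on{Gal}(\bar k/L)$-invariants. Then (\ref{toric}) holds, since rational and numerical equivalence agree on $Y_{\bar k}$.

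Now let $k=\CC$. Take a surface group of genus $g\geq2|G|+2$, with standard generators $a_i,b_i$, and a surjection onto $G$ that kills $a_1$ and $b_1$. Let $C\to C_0$ be a very general \'etale $G$-cover of this topological type. By a theorem of Landesman, Litt and Sawin \cite[Corollary 1.11]{LLS}, the endomorphism algebra of the Jacobian of $C$ is $\Q G$. For a $G$-lattice $N$, consider the integral Hodge structure of weight one
\[\Psi(N):=H^1(C_0,N)/\tors\subseteq(H^1(C,\Q)\otimes N)^G.\]
We claim that
\[N=\on{Hom}_G(\Z G,N)\to\on{Hom}_{\mathrm{HS}}(\Psi(\Z G),\Psi(N))\]
is bijective. After tensoring with $\Q$, this holds for $N=\Z G$ by the choice of $C$, and then for all $N$ by semisimplicity. Next, evaluating cocycles at $a_1$ gives a natural map $\Psi(N)\to N$. It has a natural section, which sends $x$ to the cocycle with value $x$ at $a_1$ and $0$ at the other generators. Hence a $\Q G$-linear map $f$ is integral whenever $\Psi(f)$ is, and the claim follows. Define
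\[h_i(X):=[\on{Hom}_{\mathrm{HS}}(\Psi(\Z G),H_{2i+1}(X,\Z)(-i-1)/\tors)],\]
with $G$ acting through right multiplication on $\Z G$. As $Y$ has no odd cohomology, the Leray spectral sequence over $C_0$ and Poincar\'e duality give
\[H_{2i+1}((C\times Y)/G,\Z)(-i-1)/\tors\cong\Psi(\on{CH}_i(Y)).\]
Pulling back to $C\times Y$ shows that this is an isomorphism of Hodge structures. This proves (\ref{toric}).

For a quasi-projective $G$-variety $Y$, put $\chi(Y):=\sum_ih_i((C\times Y)/G)t^i$. A split torus with a multiplicative action of a finite group has an equivariant smooth projective toric compactification \cite{CTHS}. Its torus orbits are again tori, with multiplicative actions of their stabilizers. By (\ref{toric}) and induction on $s$, if $N_1$ is a lattice of rank $s$ for a subgroup $G_1$, then $\chi(G\times^{G_1}T_{N_1})$ has leading term $[\Z[G/G_1]]t^s$.

Let $Y$ be such a compactification of $T_N$, let $r:=\on{rank}N$, and let $Q$ be the permutation lattice on the boundary divisors. We obtain
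\[\chi(T_N)=[\Z]t^r+([\on{Pic}Y]-[Q])t^{r-1}+\text{lower terms}.\]
By a theorem of Voskresenski\u{\i} (see \cite[Proposition 6]{CTS}), $0\to N\to Q\to\on{Pic}Y\to0$ is a flasque resolution. So the coefficient of $t^{r-1}$ is $-\rho(N)$.
\end{proof}

For the rest of the section let $k=\CC$. Consider the real-valued invariants of $\KS{\CC}$ given on smooth projective varieties by
\[\tau_i(X):=\log|H_{2i+1}(X,\Z)_{\tors}|.\]
The next proof uses a relative version of the first two slices of the motive of a torus; compare Huber and Kahn \cite{HK}.

\begin{prop}\label{degreefive}
Let $H$ be a finite group, and let $N$ be an invertible $H$-lattice of rank $r$. Then
\[\tau_{r-3}\set{[T_N/H]}=\tau_{-3}\set{BH}-\log|B_0(H,N)|.\]
\end{prop}

\begin{proof}
\emph{Step 1: passage to motives.} Let $\mc D_0$ be Voevodsky's category of effective geometric motives over $\CC$. Let $\mc D_c$ be the thick subcategory generated by the $\Mot(X)(c)$ with $X$ smooth, or equivalently with $X$ smooth and projective. By the Gysin triangles, removing a closed subset of codimension $\geq c$ from a smooth variety does not change its motive modulo $\mc D_c$.

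Bondarko \cite[\S6]{Bon} constructed an exact weight complex functor from $\mc D_0$ to the bounded homotopy category of effective Chow motives. It is the identity on Chow motives and induces an isomorphism on $K_0$. Apply $H^q(-,\Z)_{\tors}$ termwise to the weight complex of $\Mot$, and denote the cohomology groups of the result by $\mc H_q^i(\Mot)$. These are cohomological functors with finite values, so
\[\beta_q(\Mot):=\sum_i(-1)^i\log|\mc H^i_q(\Mot)|\]
is additive on triangles. We have $\beta_q(\Mot(c)[2c])=\beta_{q-2c}(\Mot)$, since this is true for Chow motives. As $H^0$ and $H^1$ are torsion-free, $\mc H_q^*$ vanishes on $\mc D_c$ when $q\leq2c+1$.

For $X$ smooth and quasi-projective of pure dimension $d$, we have $\tau_{d-j}\set X=\beta_{2j-1}(\Mot(X))$. For projective $X$ this is Poincar\'e duality. The general case follows by induction on $d$, using a smooth compactification and the Gysin triangles.

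Choose a representation of $H$ and an invariant open subset $U$ on which $H$ acts freely, with complement of codimension $\geq4$. Put $Z:=U/H$ and $Y_N:=(U\times T_N)/H$. By the vector bundle relation and the degree bound above,
\begin{equation}\label{approx}
\tau_{r-3}\set{[T_N/H]}=\beta_5(\Mot(Y_N)),\qquad\tau_{-3}\set{BH}=\beta_5(\Mot(Z)).
\end{equation}

\emph{Step 2: the motive of $Y_N$ modulo $\mc D_2$.} If $P=\Z^S$ for a finite $H$-set $S$, let $Z_P:=(U\times S)/H$. This is a finite \'etale cover of $Z$, and $Y_P=R_{Z_P/Z}\Gm$. Homomorphisms $P\to P'$ of permutation $H$-lattices are the same as finite $Z$-correspondences from $Z_{P'}$ to $Z_P$. Hence $P\mapsto\Mot(Z_P)$ extends to a contravariant additive functor $N\mapsto\mathsf A(N)$ from invertible lattices to $\mc D_0$.

We work for a moment in the category of motives over $Z$ \cite{CD}. There the motive $\Mot_Z(Z_P)$ is self-dual, and duality transposes correspondences. For a smooth $Z$-scheme $Y$, the identification of $H^1(-,\Z(1))$ with units, which respects transfers, therefore gives
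\[\on{Hom}(\Mot_Z(Y),\Mot_Z(Z_P)(1)[1])=\mc O(Y\times_ZZ_P)^*=\on{Mor}_Z(Y,Y_P),\]
naturally in $Y$ and $P$. The identity of $Y_P$ yields a morphism $\lambda:\Mot(Y_P)\to\mathsf A(P)(1)[1]$ in $\mc D_0$, natural in $P$. Adding the projection to $Z$ and passing to summands, we get
\begin{equation}\label{slices}
\Mot(Y_N)\to\Mot(Z)\oplus\mathsf A(N)(1)[1].
\end{equation}

We claim that the cone of (\ref{slices}) lies in $\mc D_2$. As $\mc D_2$ is thick, we may take $N=P$. Let $Y'$ be the open subset of the vector bundle $(U\times\mathbb A^S)/H$ where at most one coordinate vanishes. Then $\Mot(Y')\to\Mot(Z)$ is an isomorphism modulo $\mc D_2$. The divisor $\Delta:=Y'\setminus Y_P$ is a dense open subset of a vector bundle over $Z_P$, so $\Mot(\Delta)\to\Mot(Z_P)$ is an isomorphism modulo $\mc D_1$. Consider the Gysin triangle, which is defined over $Z$:
\[\Mot(\Delta)(1)[1]\xrightarrow{\partial}\Mot(Y_P)\to\Mot(Y')\to\Mot(\Delta)(1)[2].\]
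Over $Z$, the composite $\lambda\partial$ corresponds to an element of $H^0(\Delta\times_ZZ_P,\Z)$. Up to sign, this element is the order of vanishing of the tautological unit $(x,s)\mapsto x_s$. That order is $1$ on the graph of $\Delta\to Z_P$ and $0$ elsewhere. Hence $\pm\lambda\partial$ is induced by $\Delta\to Z_P$, and is an isomorphism modulo $\mc D_2$. So $\lambda$ splits the triangle modulo $\mc D_2$, which proves the claim. We deduce that
\begin{equation}\label{beta5}
\beta_5(\Mot(Y_N))=\beta_5(\Mot(Z))-\beta_3(\mathsf A(N)).
\end{equation}

\emph{Step 3: computation of $\beta_3(\mathsf A(N))$.} Write $N$ as the image of an idempotent $\epsilon$ of a permutation lattice $P$. Let $j:Z_P\to X$ be a smooth projective compactification. The map $\Mot(j)$ is an isomorphism modulo $\mc D_1$, so $\mc H_3^*(\mathsf A(P))$ is $H^3(X,\Z)_{\tors}$, placed in degree $0$. The components of $X$ are unirational, so this group is $\on{Br}(X)$. By Bogomolov's formula \cite{Bog}, applied to each component, $j^*$ maps it isomorphically onto
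\[B_0(H,P)\subseteq H^3(H,P)=H^3(Z_P,\Z).\]
Let $d:=\dim X$. Restriction $\on{CH}^d(X\times X)\to\on{CH}^d(Z_P\times X)=\on{Hom}(\Mot(Z_P),\Mot(X))$ is surjective. So there is an endomorphism $\bar\epsilon$ of $\Mot(X)$ with $\bar\epsilon\circ\Mot(j)=\Mot(j)\circ\mathsf A(\epsilon)$. Applying $\mc H_3^0$ and singular cohomology to this identity, we see that the isomorphism $\mc H_3^0(\mathsf A(P))\cong B_0(H,P)$ commutes with $\epsilon$. Hence $\beta_3(\mathsf A(N))=\log|B_0(H,N)|$. Together with (\ref{approx}) and (\ref{beta5}), this completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{gcdthm}, \ref{sharp} and \ref{complete}}

\begin{proof}[Proof of Theorem \ref{gcdthm}]
Let $M:=\hat T$ and $d:=\gcd(m,e)$, and let $\alpha\in\on{Ext}^1_G(M,N)$ be the class of (\ref{coflasque}). Let $N_m$ be the kernel of $P\to M/mM$. It is the pullback of $P\to M$ along multiplication by $m$, so it is an extension of $M$ by $N$ with class $m\alpha$; see \cite[Proposition 3.1]{ScaA}. Hence $N_m\oplus M$ is an extension of $M\oplus M$ by $N$ with class $(m\alpha,0)=(m\alpha,e\alpha)$.

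Some element of $\on{GL}_2(\Z)$ carries $(m,e)$ to $(d,0)$. Letting it act on $M\oplus M$, we get $N_m\oplus M\cong N_d\oplus M$. Thus $[N_m]=[N_d]$ in $R(G)$, and by (\ref{kapparho})
\begin{equation}\label{kappagcd}
\kappa(M/mM)=\kappa(M/dM).
\end{equation}
The same holds for $n$, and we conclude by Proposition \ref{sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The stacks in question are defined over $\Q$. An equality between their classes over $k$ holds over a finitely generated subfield, and hence over $\CC$. So we may assume that $k=\CC$. Let $T:=T_I$, where $I$ is the lattice of Lemma \ref{test} for $E=(\Z/e\Z)^3=G$. Then $e(\hat T)=e$. Lemmas \ref{bogomolov} and \ref{test}(a) give
\[B_0(T[m]\rtimes G)\cong\Sha^1(G,\Z/m\Z\otimes I)\cong\Z/\gcd(m,e)\Z.\]
This group is determined by $\set{B(T[m]\rtimes G)}$, by \cite[Theorem 5.1]{EkeA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
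Proposition \ref{sufficient} gives (a)$\Rightarrow$(b). From (b) we get (c) by pulling back along $\on{Spec}K\to BG$. We get (d) by pulling back to $[X/G]$ and pushing forward to $\on{Spec}\CC$.

Write $A=P/N$ and $A'=P'/N'$, with $P$ and $P'$ permutation. By (\ref{formulas}),
\[\set{\mc T_{P\oplus P'}}\set{\mc B_A}=\set{\mc T_{N\oplus P'}},\qquad\set{\mc T_{P\oplus P'}}\set{\mc B_{A'}}=\set{\mc T_{N'\oplus P}}.\]
Under (c), let $C:=\on{Spec}L$. Under (d), let $C$ be the curve of Proposition \ref{detect}, and take $X=C\times T_{P\oplus P'}$. In both cases we obtain
\[\set{(C\times T_{N\oplus P'})/G}=\set{(C\times T_{N'\oplus P})/G}.\]
Proposition \ref{detect} gives $\rho(N)+[P']=\rho(N')+[P]$, which is (a) by (\ref{kapparho}).

Finally, a sequence $0\to P\to P\to A\to0$ is of the form (\ref{flasque}), so it forces $\kappa(A)=0$. Conversely, if $\kappa(A)=0$, then $F\oplus P\cong Q\oplus P$ for a permutation lattice $P$, by Lemma \ref{cancel}(a). Adding $P$ to the first two terms of (\ref{flasque}) gives the required sequence.
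\end{proof}

\begin{proof}[Proof of Corollary \ref{gmpn}]
Let $P:=\Z^n$ be the standard $S_n$-lattice, let $\sigma:=(1,\dots,1)$, and let $M:=P/\Z\sigma$. We have $G(m,p,n)=T_{P/N}\rtimes S_n$, where $N=(m/p)(pP+\Z\sigma)$. Since $N\cong pP+\Z\sigma$, (\ref{kapparho}) gives $\kappa(P/N)=\kappa(M/pM)$. The map $x\mapsto nx-\deg(x)\sigma$ lifts $n\cdot\on{id}_M$ to $P$, so $e(M)\mid n$. Hence $\kappa(P/N)=0$ by (\ref{kappagcd}), and $\set{BG(m,p,n)}=\set{BS_n}$. This class is $1$ by \cite[Theorem 4.3]{EkeA}.
\end{proof}

\section{Proof of Theorem \ref{converse}}

Let $A$ be a finite $G$-module, with a resolution (\ref{flasque}). In the next two propositions we assume that
\begin{equation}\label{hyp}
\set{B(T_A\rtimes H)}=\set{BH}\ \text{in }\KS{\CC}\ \text{for all finite }H\to G.
\end{equation}
As recalled in the Introduction, it follows that $T_A\rtimes H$ and $H$ have isomorphic groups $B_0$ and isomorphic finite groups $H^3_{\mathrm{nr}}$.

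We need two results on tori. First, a flasque lattice over a cyclic group is invertible \cite[Theorem 1.5]{EM}. Second, let $S$ be a torus over a field $K$, and let $S^\circ$ be the dual torus. For every extension $K'/K$ there is a natural pairing
\[\cup:H^1(K',S)\times H^1(K',S^\circ)\to H^3(K',\Q/\Z(2)).\]
Blinstein and Merkurjev \cite[Theorems B and 4.7]{BM} showed that the classes $b\in H^1(K,S^\circ)$ which pair trivially with $H^1(K',S)$ for all $K'/K$ form a finite group, isomorphic to $\on{CH}^2(BS)_{\tors}$.

\begin{prop}\label{invertible}
If (\ref{hyp}) holds, then $F$ is invertible.
\end{prop}

\begin{proof}
Condition (\ref{hyp}) passes to Sylow subgroups, so we may assume that $G$ is a $p$-group.

\emph{Step 1: an auxiliary group.} We construct a surjection of finite groups $G'\to G$ with the following property: if $g\in G'$ has non-trivial image in $G$, then the centralizer of $g$ has cyclic image in $G$.

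Let $\Pi\to G$ be a surjection from a free pro-$p$ group of finite rank. The centralizer of a non-trivial element of $\Pi$ is a free pro-$p$ group with non-trivial center, so it is procyclic. For an open normal subgroup $\Pi'$ contained in the kernel, consider the set of $(g,x,y)\in\Pi^3$ such that $g$ has non-trivial image in $G$, both $[g,x]$ and $[g,y]$ lie in $\Pi'$, and the images of $x$ and $y$ generate a non-cyclic subgroup of $G$. These sets are closed and form a filtered family with empty intersection. By compactness, one of them is empty. Every non-cyclic $p$-group has a non-cyclic subgroup with two generators, so the corresponding $G':=\Pi/\Pi'$ has the required property. In particular, abelian subgroups of $G'$ have cyclic image in $G$.

\emph{Step 2: $F$ is coflasque.} Let $G_1\subseteq G$ be a subgroup, and let $H\subseteq G'$ be its preimage. Since $H^1(G_1,Q)=0$, we have injections
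\[H^1(G_1,F)\hookrightarrow H^1(G_1,A)\hookrightarrow H^1(H,A).\]
For a cyclic subgroup $G_2\subseteq G$ we have $H^1(G_2,F)\cong\hat H^{-1}(G_2,F)=0$, because $F$ is flasque. So by Step 1 the image of $H^1(G_1,F)$ lies in $\Sha^1(H,A)$. This group vanishes by (\ref{hyp}) and Lemma \ref{bogomolov}.

\emph{Step 3: an unramified invariant.} Let $n:=|G|$, and set
\[H:=T_{F^\vee}[n]\rtimes G',\qquad\Gamma:=T_A\rtimes H.\]
Consider a $\Gamma$-torsor over a field $K\supseteq\CC$. It determines a $G'$-torsor, and hence twists $S$ and $S^\circ$ of $T_F$ and $T_{F^\vee}$. Through $\Gamma\to(T_F\times T_{F^\vee})\rtimes G'$, it also determines classes $a\in H^1(K,S)$ and $b\in H^1(K,S^\circ)$. Then $\iota:=a\cup b$ is a cohomological invariant of $\Gamma$, and it vanishes on torsors induced from the subgroup $H$.

We claim that the values of $\iota$ are unramified over $\CC$. By completing, it suffices to show that the residue of $a\cup b$ vanishes when $K=K_v((t))$ with $K_v\supseteq\CC$. The inertia group is then procyclic and central in the absolute Galois group of $K$.

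If the inertia group has non-trivial image in $G$, then by Step 1 the whole Galois group has cyclic image in $G$. So $S$ has invertible character lattice, and $a=0$. Otherwise $S$ and $S^\circ$ are defined over $K_v$. For a finite Galois extension $L/K_v$ splitting them, $L((t))^*$ is equivariantly the product of $L^*$, $\Z$ and a uniquely divisible group. The cocharacter lattices $F^\vee$ and $F$ are both coflasque, the second by Step 2. Hence $a$ and $b$ come from $K_v$, and so does $a\cup b$. This proves the claim.

\emph{Step 4: if $F$ is not invertible, then $\iota\neq0$.} Take a Galois extension with group $G'$ of some field $K_0\supseteq\CC$, and let $S$ and $S^\circ$ be the corresponding $K_0$-tori. A resolution (\ref{coflasque}) of $F^\vee$ gives an exact sequence $1\to S^\circ\to S_1\to S_2\to1$. Let $K_1:=\bigcup_jK_0(S_2^j)$, let $z_1,z_2,\ldots\in S_2(K_1)$ be the tautological points, and let $b_i\in H^1(K_1,S^\circ)$ be the coboundary of $z_i$.

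For $i\neq j$, the point $z_iz_j^{-1}$ is a generic point of $S_2$ over the regular extension of $K_0$ generated by the $z_l$ with $l\neq i$. So $b_i-b_j$ is a generic torsor, and has order $e(F^\vee)>1$. Hence $H^1(K_1,S^\circ)$ is infinite. By the result of Blinstein and Merkurjev, there are a field $K_2\supseteq K_1$ and classes $a\in H^1(K_2,S)$ and $b\in H^1(K_2,S^\circ)$ with $a\cup b\neq0$. The class $a$ lifts to the twist of $T_A$, because the twist of $T_Q$ has trivial $H^1$. The class $b$ lifts to $S^\circ[n]$, because $nb=0$. Thus $(a,b)$ comes from a $\Gamma$-torsor, and $\iota\neq0$.

\emph{Step 5: conclusion.} Suppose that $F$ is not invertible. Let $V$ be a faithful representation of $H$, viewed as a representation of $\Gamma$, and let $V'$ be a faithful representation of $\Gamma$. Consider
\[K:=\CC(V)^H\subseteq K':=\CC(V\oplus V')^\Gamma\subseteq K'':=\CC(V\oplus V')^H.\]
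An invariant that vanishes on the generic torsor is zero \cite[Part II, Theorem 3.3]{GMS}. So by Steps 3 and 4, the generic value of $\iota$ is a non-zero unramified class over $K'$, and it dies in $K''$. By the no-name lemma $K''/K$ is purely transcendental, so the cohomology of $K$ injects into that of $K''$. Therefore $H^3_{\mathrm{nr}}(H)\to H^3_{\mathrm{nr}}(\Gamma)$ is injective and not surjective. This contradicts (\ref{hyp}).
\end{proof}

\begin{prop}\label{genus}
If (\ref{hyp}) holds, then $F$ and $Q$ are in the same genus.
\end{prop}

\begin{proof}
We first show that, for every $H\to G$ and every permutation $H$-lattice $P=\Z^S$,
\begin{equation}\label{hypP}
\set{[T_P/(T_A\rtimes H)]}=\set{[T_P/H]},
\end{equation}
where $T_A$ acts trivially on $T_P$. Stratifying $\mathbb A^S$ by the set of non-zero coordinates gives
\[\LL^{|S|}\set{B(T_A\rtimes H)}=\sum_{S'}\set{[\Gm^{S'}/(T_A\rtimes H_{S'})]}.\]
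Here $S'$ runs over the subsets of $S$ modulo $H$, and $H_{S'}$ is the stabilizer of $S'$. The same formula holds without $T_A$. So (\ref{hypP}) follows from (\ref{hyp}) by induction on $|S|$, for all $H$ at once.

By Proposition \ref{invertible}, there is a lattice $N$ such that $P:=F\oplus N$ is permutation. By (\ref{unit}) and (\ref{formulas}),
\[\set{\mc T_P}\set{\mc B_A}=\set{\mc T_N}\set{\mc T_F}\set{\mc T_Q}\set{\mc B_F}=\set{\mc T_{Q\oplus N}}.\]
Hence (\ref{hypP}) reads $\set{[T_{Q\oplus N}/H]}=\set{[T_{F\oplus N}/H]}$. As $F$ and $Q$ have the same rank, Proposition \ref{degreefive} gives
\begin{equation}\label{sameB0}
|B_0(H,F)|=|B_0(H,Q)|\quad\text{for all }H\to G.
\end{equation}

Let $W$ be a finite $G$-module, choose $n\geq2$ with $nW=0$, and let $E$, $\Omega$, $I$ be as in Lemma \ref{test}. Put
\[H_1:=T_{W\otimes I}\rtimes(G\times E),\qquad H_2:=T_{W[\Omega]}\rtimes(G\times E).\]
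By Lemma \ref{bogomolov}, and Lemma \ref{test}(b) applied to $F\otimes W$,
\[|B_0(H_1,F)|/|B_0(H_2,F)|=|(F\otimes W)^G|=|\on{Hom}_G(F^\vee,W)|.\]
The same holds for $Q$. By (\ref{sameB0}), $F^\vee$ and $Q^\vee$ have equally many homomorphisms to each finite $G$-module.

We finish with a counting argument in the manner of Lov\'asz. Sorting homomorphisms by their image and using induction on $|W|$, we see that $F^\vee$ and $Q^\vee$ have equally many surjections onto each $W$. So $F^\vee$ surjects onto $Q^\vee/jQ^\vee$ for every $j\geq1$. Since the ranks agree, $F^\vee/jF^\vee\cong Q^\vee/jQ^\vee$. Taking $j=p^i$ and passing to the limit by compactness, we get $F\otimes\Z_p\cong Q\otimes\Z_p$ for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Proposition \ref{sufficient} shows that (b) implies (a). Assume (a). As in the proof of Theorem \ref{sharp}, we may suppose that $k=\CC$. Let $d:=\gcd(m,e(\hat T))$ and $A:=\hat T/d\hat T$. By (\ref{kappagcd}) we have $\kappa(A)=\kappa(\hat T/m\hat T)$, so $A$ satisfies (\ref{hyp}) by Proposition \ref{sufficient}. By Proposition \ref{genus} and Lemma \ref{cancel}(b), $\kappa(A)=[F]-[Q]$ has finite order. Every prime dividing $[F:Q]$ divides $d$. If these primes are principal for $G$, the same lemma gives $\kappa(A)=0$, and (b) follows from the last assertion of Theorem \ref{complete}.
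\end{proof}

The only case that Theorem \ref{converse} leaves undecided is that in which $\kappa(\hat T/m\hat T)$ is non-zero and of finite order. By Theorem \ref{complete}(d), such an element is detected in $\KS{\CC}$ by a $G$-variety. We do not know whether finite groups alone detect it.

\begin{question}
Does Theorem \ref{converse} hold without the assumption that the primes dividing $\gcd(m,e(\hat T))$ are principal for $G$?
\end{question}

\end{document}
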